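\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\gG}{\Gamma}
\newcommand{\gl}{\lambda}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf \large Lifting Fredholm Modules to Spectral Triples by
Counting Dimensions}

\vspace{2ex}
{\small
{\it R\'esum\'e} -- Nous red\'emontrons de fa\c{c}on \'el\'ementaire le
th\'eor\`eme de rel\`evement de Schrohe, Walze et Warzecha. Une filtration de
l'espace de Hilbert ram\`ene la sommabilit\'e \`a un calcul de dimensions et
fournit l'exposant optimal $p+r$.}

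\vspace{2ex}
{\small
{\it Abstract} -- We give an elementary proof of the theorem of Schrohe, Walze
and Warzecha that a $p$-summable Fredholm module over a group of polynomial
growth $r$ is the sign of a finitely summable spectral triple. A filtration of
the Hilbert space reduces the summability estimate to a count of dimensions.
The range $q>p+r+1$ of summability exponents improves to $q\ge p+r$, for weak
summability as well, and this is optimal.}

\vspace{2ex}
\noindent{\bf Abridged Version}

E.~Schrohe, M.~Walze and J.-M.~Warzecha obtained the following finitely
summable counterpart [\ref{SWW},~Th\'eor\`eme 2] of a lifting theorem of
A.~Connes [\ref{Connes91},~Th\'eor\`eme 3].\medskip

{\bf Theorem}. {\sl Suppose that the discrete group $\gG$ has polynomial growth
$r$ and acts unitarily on $\cH$, and that $(\C\gG,\cH,F)$ is a $p$-summable
{\rm(}resp.\ $(p,\infty)$-summable{\rm)} Fredholm module. Then some
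self-adjoint operator $D$ satisfies
\begin{itemize}
\item[] {\rm(D1)}\quad $D=F|D|$,\\[-3ex]
\item[] {\rm(D2)}\quad $D$ has bounded commutators with $\C\gG$,\\[-3ex]
\item[] {\rm(D3)}\quad $(1+D^2)^{-q/2}$ lies in $\cL^1$ {\rm(}resp.\
$\cL^{(1,\infty)}${\rm)} whenever $q>p+r+1$.
\end{itemize}
For $\gG=\Z^r$ one can have {\rm(D3)} whenever $q>p+r$.}\bigskip

Their proof, like that of Connes, collects the commutators $[F,g]$ in one
positive compact operator and takes a nonlinear average of its conjugates under
$\gG$. The commutators of this average are controlled through L\"owner's
theorem on operator monotone functions, and its singular values through an
inequality of Rotfel'd.

We keep the first step and dispense with the average. Let $K$ be the operator
that collects the commutators, $E_n$ the span of its eigenvectors with
eigenvalue at least $1/n$, and $B_n$ the ball of radius $n$ in $\gG$. Put
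$$
V_n={\rm span}\bigcup_{j=0}^n B_jE_{n-j},\qquad
T=n \ \text{ on } V_n\ominus V_{n-1},
$$
and take for $|D|$ the Friedrichs extension of $T+FTF$. The proof rests on
three inclusions:
\begin{itemize}
\item $E_n\subseteq V_n$, which makes $T[F,g]$ bounded;\\[-3ex]
\item $B_lV_n\subseteq V_{n+l}$, which makes $[T,g]$ bounded;\\[-3ex]
\item $V_n\subseteq{\rm span}\,B_nE_n$, which gives (D3) for every $q\ge p+r$.
\end{itemize}
Only textbook operator theory is used. The two kinds of summability are treated
together, and $\Z^r$ needs no separate argument. An example at the end, which
is not part of the proof, shows that $p+r$ cannot be lowered.
\bigskip\bigskip

We first fix the terminology. The group $\gG$ carries a function
$L:\gG\to[0,\infty)$ with $L(1)=0$, $L(g^{-1})=L(g)$ and $L(gh)\le L(g)+L(h)$.
Polynomial growth $r$ means that the balls $B_n=\{g:L(g)\le n\}$ have
$O((1+n)^r)$ elements. Thus $\gG$ is countable; it need not be finitely
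generated. It is represented unitarily on a Hilbert space $\cH$, and we write
$g$ also for the operator representing $g$. As usual $\cH$ is separable, which
is necessary for a compact resolvent to exist. For an unbounded operator $T$,
the phrase ``$[T,a]$ is bounded'' includes the assertion
$a\dom T\subseteq\dom T$.

For $s>1$ let $\cL^s$ and $\cL^{(s,\infty)}$ consist of the compact operators
whose singular values satisfy $\sum\mu_n^s<\infty$ and $\mu_n=O(n^{-1/s})$,
respectively. Both are complete for an ideal norm that dominates the operator
norm [\ref{Connes94},~IV.2]. We write $\cJ^s$ for either scale, the same choice
being kept throughout. If a self-adjoint operator $T\ge1$ has a compact inverse
and $N(n)$ eigenvalues in $[1,n]$, counted with multiplicity, then
\begin{equation}\label{count}
T^{-1}\in\cL^s\iff\sum_{n\ge1}\frac{N(n)}{n^{s+1}}<\infty,\qquad
T^{-1}\in\cL^{(s,\infty)}\iff N(n)=O(n^s).
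\end{equation}
The first equivalence holds because $\sum_{n\ge t}n^{-s-1}$ is comparable to
$t^{-s}$ for $t\ge1$. The second restates the definition.

Let $p>1$. An operator $F=F^*=F^{-1}$ with $[F,g]\in\cJ^p$ for all $g\in\gG$
defines a $p$-summable (resp.\ $(p,\infty)$-summable) Fredholm module over
$\C\gG$. A self-adjoint operator $D$ with all $[D,g]$ bounded and
$(1+D^2)^{-1/2}\in\cJ^q$ defines a $q$-summable (resp.\ $(q,\infty)$-summable)
spectral triple. The last condition implies
$(1+D^2)^{-q/2}\in\cL^1$ (resp.\ $\cL^{(1,\infty)}$).

A {\em filtration} $V$ is a chain $0=V_0\subseteq V_1\subseteq\cdots$ of
finite-dimensional subspaces whose union is dense in $\cH$. We denote by $T_V$
the self-adjoint operator equal to $n$ on $V_n\ominus V_{n-1}$. It satisfies
$T_V\ge1$, has a compact inverse, and has $\dim V_n$ eigenvalues in $[1,n]$.
\bigskip

{\bf 1.~Proposition.} {\sl Let $V$ and $W$ be filtrations and $l\ge0$ an
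integer such that $W_n\subseteq V_{n+l}$ for all $n$. Then
$\dom T_W\subseteq\dom T_V$, and
$$
\langle T_V\xi,\xi\rangle\le\langle T_W\xi,\xi\rangle+l\|\xi\|^2,
\qquad \xi\in\dom T_W .
$$}

{\em Proof.} Let $\xi_m$ be the component of $\xi\in\cH$ in
$V_m\ominus V_{m-1}$. Since $\dist(\xi,V_n)^2=\sum_{m>n}\|\xi_m\|^2$, we have
$$
\sum_{m\ge1}m^2\|\xi_m\|^2=\sum_{n\ge0}(2n+1)\dist(\xi,V_n)^2,\qquad
\sum_{m\ge1}m\|\xi_m\|^2=\sum_{n\ge0}\dist(\xi,V_n)^2 .
$$
The first quantity is finite exactly when $\xi\in\dom T_V$, and the second is
then $\langle T_V\xi,\xi\rangle$. The same formulas hold for $W$. Both claims
now follow from $\dist(\xi,V_{n+l})\le\dist(\xi,W_n)$, the first $l$ distances
being at most $\|\xi\|$. $\square$
\bigskip

Operators of the form $T_V$ are well known. Multiplication by the word length
on $\ell^2(\gG)$, studied by Connes [\ref{Connes89}], is the model. Voiculescu
[\ref{Voiculescu90},~Proposition 5.1] attached such an operator to a filtered
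algebra and proved that its commutators are bounded; see also
[\ref{OR},~Lemma 1.1]. These operators are positive, and our task is to adapt
the filtration to a given $F$. The other summable lifts of a given $F$ that we
know of, in [\ref{Connes91}], [\ref{SWW}] and [\ref{GRU},~Theorem 5], all use
Connes' average. For finitely generated nilpotent groups, Deeley, Goffeng and
Lorenzo [\ref{DGL}] have recently constructed finitely summable unbounded
cycles by the Dirac--dual-Dirac method; they prescribe the $K$-homology class
rather than the operator $F$.\medskip

We prove the theorem of [\ref{SWW}] in the following stronger form.
\bigskip

{\bf 2.~Theorem.} {\sl Let $\gG$ have polynomial growth $r$, and let
$(\C\gG,\cH,F)$ be a $p$-summable {\rm(}resp.\ $(p,\infty)$-summable{\rm)}
Fredholm module. There is an invertible self-adjoint operator $D=F|D|$ such
that $(\C\gG,\cH,D)$ is a $q$-summable {\rm(}resp.\
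$(q,\infty)$-summable{\rm)} spectral triple for every $q\ge p+r$. The
commutators $[|D|,a]$, $a\in\C\gG$, are bounded too.}
\bigskip

Since $\Z^r$ has growth $r$, this contains the assertion on free abelian
groups.

The proof starts from a square root of Connes' ``quantum metric'', with one
extra term to remove its kernel. List the commutators $[F,g]$, $g\in\gG$, as
$X_1,X_2,\ldots$ Let $X_0$ be a positive injective trace class operator that is
diagonal in an orthonormal basis of eigenvectors of $F$. Choose $c_k>0$ with
$\sum_{k\ge0}c_k\|X_k\|_{\cJ^p}\le1$. The row operator
$$
R=(c_0X_0,\,c_1X_1,\,\ldots):\ \cH\oplus\cH\oplus\cdots\longrightarrow\cH
$$
is then the sum of an absolutely convergent series in $\cJ^p$. Put
$$
K=(RR^*)^{1/2}=\Big(\sum_{k\ge0}c_k^2X_kX_k^*\Big)^{1/2}.
$$
By polar decomposition, $K$ has the same singular values and the same range as
$R$. Hence $K\in\cJ^p$, $\|K\|\le1$, and
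\begin{equation}\label{range}
\ran[F,g]\subseteq\ran K,\qquad g\in\gG .
\end{equation}
Since $K^2\ge c_0^2X_0^2$, the operator $K$ is injective and has dense range.
It commutes with $F$, because $FX_k=\pm X_kF$ for every $k$.

We shall find a self-adjoint operator $T\ge1$ such that
\begin{itemize}
\item[] (T1)\quad $\ran K\subseteq\dom T$;\\[-3ex]
\item[] (T2)\quad $[T,g]$ is bounded for every $g\in\gG$;\\[-3ex]
\item[] (T3)\quad $T^{-1}\in\cJ^{p+r}$.
\end{itemize}
Let us first see that this suffices. As in [\ref{SWW}], we pass from $T$ to
$T+FTF$. To make this sum self-adjoint we use Friedrichs' theorem
[\ref{RS},~Theorem X.23]: if $S_0\ge1$ is densely defined and symmetric, the
completion $\cQ$ of $\dom S_0$ for the norm $\langle S_0\xi,\xi\rangle^{1/2}$
embeds in $\cH$, and $S_0$ has exactly one self-adjoint extension $S$ with
$\dom S\subseteq\cQ$. Moreover $S\ge1$, and $\cQ$ is $\dom S^{1/2}$ with the
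norm $\|S^{1/2}\xi\|$.
\bigskip

{\bf 3.~Proposition.} {\sl If $T$ satisfies {\rm(T1)--(T3)}, then $S_0=T+FTF$
is densely defined. If $S$ is its Friedrichs extension, then $D=FS$ has all the
properties stated in Theorem 2.}
\bigskip

{\em Proof.} The dense subspace $\ran K$ is $F$-invariant, so it lies in
$\dom S_0=\dom T\cap F\dom T$.

Let $Y_g=FgF-g=[F,g]F$. By (\ref{range}), (T1) and the closed graph theorem,
$TY_g$ is everywhere defined and bounded. As $Y_g^*=Y_{g^{-1}}$, the operator
$Y_gT\subseteq(TY_{g^{-1}})^*$ is bounded as well. Together with (T2), this
shows that $[T,FgF]$ is bounded, and hence so is its conjugate $[FTF,g]$.
Therefore, for $u=F$ and for every $u\in\gG$,
$$
u\dom S_0=\dom S_0,\qquad uS_0u^{-1}=S_0+b_u,
$$
where $b_u$ is bounded and self-adjoint, and $b_F=0$. It follows that $u$ and
$u^{-1}$ are continuous for the norm of $\cQ$, so $u\cQ=\cQ$. Thus
$uSu^{-1}-b_u$ is a self-adjoint extension of $S_0$ with domain in $\cQ$, and
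must equal $S$. In other words, $S$ commutes with $F$ and every $[S,g]$ is
bounded.

Consequently $D=FS=SF$ is self-adjoint and invertible, $|D|=S$, and
$$
[D,g]=S[F,g]+[S,g]F\qquad\text{on }\dom S .
$$
Here $S[F,g]$ is bounded by the closed graph theorem, since
$\ran[F,g]\subseteq\ran K\subseteq\dom S$. So $[D,g]$ is bounded.

Finally, $\|T^{1/2}\xi\|\le\|S^{1/2}\xi\|$ holds on $\dom S_0$, and extends to
$\cQ$ because $T^{1/2}$ is closed. Hence $C=T^{1/2}S^{-1/2}$ is a contraction,
and $|D|^{-1}=C^*T^{-1}C\in\cJ^{p+r}$. This gives $(1+D^2)^{-1/2}\in\cJ^q$ for
all $q\ge p+r$. $\square$
\bigskip

We now construct $T$. Let $E_n$ be spanned by the eigenvectors of $K^{-1}$ with
eigenvalue at most $n$, and set
$$
V_n={\rm span}\,\{g\xi:\ g\in B_j,\ \xi\in E_{n-j},\ 0\le j\le n\}.
$$
Since $1\in B_0$ and $B_lB_j\subseteq B_{l+j}$, we have
\begin{equation}\label{three}
E_n\subseteq V_n,\qquad gV_n\subseteq V_{n+l}\ \ (g\in B_l),\qquad
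\dim V_n\le|B_n|\dim E_n .
\end{equation}
As $K$ is compact and injective, $E$ is a filtration, and therefore so is $V$.
Take $T=T_V$. The three relations in (\ref{three}) give the three conditions in
turn.

(T1). The operator $T_E$ is $K^{-1}$ with its eigenvalues rounded up to
integers, so $\dom T_E=\ran K$. Proposition 1 with $l=0$ gives
$\dom T_E\subseteq\dom T$.

(T2). Let $g\in B_l$. The filtration $W_n=gV_n$ has $T_W=gTg^{-1}$. It
satisfies $W_n\subseteq V_{n+l}$, and also $V_n\subseteq W_{n+l}$ because
$g^{-1}\in B_l$. By Proposition 1, $T$ and $gTg^{-1}$ have the same domain, on
which
$$
|\langle(T-gTg^{-1})\xi,\xi\rangle|\le l\|\xi\|^2 .
$$
By polarization $T-gTg^{-1}=[T,g]g^{-1}$ is bounded.

(T3). The eigenvalue counting functions of $T$ and $K^{-1}$ are $\dim V_n$ and
$\dim E_n$, and $\dim V_n=O(n^r\dim E_n)$. By (\ref{count}), $K\in\cJ^p$
implies $T^{-1}\in\cJ^{p+r}$.

This completes the proof of Theorem 2. $\square$
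\bigskip

{\bf 4.~Remark.} The least possible value of $q$ is left undetermined in
[\ref{SWW}]. Let $\gG$ be infinite and finitely generated, let $L$ be a word
length, and suppose that $|B_n|$ is comparable to $n^r$, as for $\Z^r$. {\sl For
every $p>1$ there is a $p$-summable Fredholm module over $\C\gG$ for which no
spectral triple with $D=F|D|$ is $q$-summable, or even $(q,\infty)$-summable,
with $q<p+r$.}

To see this, let $\gG$ act on $\cH=\ell^2(\gG\times\N;\C^2)$ by left
translation, and put $\gl_j=(j\log^2(j+2))^{-1/p}$ for $j\in\N=\{1,2,\ldots\}$.
Fix a real $2\times2$ reflection matrix $\sigma$, and obtain $\sigma_j$ by
turning its axis through the angle $\arcsin(\gl_j/2)$. Then $\sigma_j-\sigma$
is $\gl_j$ times a unitary. Let $F$ act as $\sigma_j$ on the fibre over $(1,j)$,
$j\in\N$, and as $\sigma$ on all other fibres. It differs by an element of
$\cL^p$ from an operator commuting with $\gG$, so the module is $p$-summable.
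Fix $h\ne1$ in $\gG$ and a unit vector $\xi_j$ in the fibre over $(1,j)$. On
this fibre $[F,h]h^{-1}=\sigma_j-\sigma$. Hence
$$
\xi_j=[F,h]\eta_j\quad\text{for some $\eta_j$ with }\|\eta_j\|=\gl_j^{-1}.
$$

Suppose that $D=F|D|$ defines a $(q,\infty)$-summable spectral triple. Taking
adjoints shows that $F$ commutes with $|D|$. Replacing $D$ by $D+F$, we may
thus assume $|D|\ge1$. Let $P_t$ be the spectral projection of $|D|$ for
$[1,t]$, so that $\rank P_t=O(t^q)$. The strongly convergent principal value
$F=\frac1\pi\int_\R(D+it)^{-1}dt$ gives
$[F,h]=-\frac1\pi\int_\R(D+it)^{-1}[D,h](D+it)^{-1}dt$, whence
$$
\|(1-P_n)[F,h]\|\le\frac{\|[D,h]\|}{\pi}\int_\R
\frac{dt}{\sqrt{(n^2+t^2)(1+t^2)}}=O\Big(\frac{\log n}{n}\Big).
$$
Fix $0<s<p$. For large $n$ we obtain $\|(1-P_n)\xi_j\|\le1/4$ for all
$j\le n^s$. The Leibniz rule gives a constant $M$ with $\|[D,g]\|\le ML(g)$, so
$\|DgP_n\xi_j\|\le(M+1)n$ for $g\in B_n$. With $m=4(M+1)n$ it follows that
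$\|(1-P_m)gP_n\xi_j\|\le1/4$, and then $\|(1-P_m)g\xi_j\|\le1/2$. The vectors
$g\xi_j$ are orthonormal, so
$$
\rank P_m\ \ge\sum_{g\in B_n,\ j\le n^s}\|P_mg\xi_j\|^2\ \ge\
\tfrac34\,|B_n|\,\lfloor n^s\rfloor .
$$
Therefore $q\ge r+s$ for every $s<p$, that is, $q\ge p+r$.
\medskip

{\bf 5.~Remark.} The construction respects a grading. If
$\gamma=\gamma^*=\gamma^{-1}$ commutes with $\gG$ and anticommutes with $F$,
replace $X_0$ by $X_0+\gamma X_0\gamma$. Then $\gamma$ commutes with $K$, $T$
and $S_0$, and by uniqueness with $S$. Hence $D$ is odd.
\bigskip

\small
{\sc References}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\begin{enumerate}

\item\label{Connes89}
A.~Connes.
Compact metric spaces, Fredholm modules, and hyperfiniteness.
{\em Ergodic Theory Dynam. Systems} {\bf 9} (1989), 207--220.

\item\label{Connes91}
A.~Connes.
Caract\`eres de repr\'esentations $\theta$-sommables des groupes discrets.
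{\em C. R. Acad. Sci. Paris S\'er. I} {\bf 312} (1991), 661--666.

\item\label{Connes94}
A.~Connes.
{\em Noncommutative Geometry}. Academic Press, 1994.

\item\label{DGL}
R.~J. Deeley, M.~Goffeng, and L.~Lorenzo.
Finite-summability in the noncommutative geometry of crossed products.
Preprint, arXiv:2611.19583 (2026).

\item\label{GRU}
M.~Goffeng, A.~Rennie, and A.~Usachev.
Constructing KMS states from infinite-dimensional spectral triples.
arXiv:1811.06923 (2018).

\item\label{OR}
N.~Ozawa and M.~A. Rieffel.
Hyperbolic group $C^*$-algebras and free-product $C^*$-algebras as compact
quantum metric spaces.
{\em Canad. J. Math.} {\bf 57} (2005), 1056--1079; arXiv:math/0302310.

\item\label{RS}
M.~Reed and B.~Simon.
{\em Methods of Modern Mathematical Physics II: Fourier Analysis,
Self-Adjointness}. Academic Press, 1975.

\item\label{SWW}
E.~Schrohe, M.~Walze, and J.-M. Warzecha.
Construction de triplets spectraux \`a partir de modules de Fredholm.
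{\em C. R. Acad. Sci. Paris S\'er. I} {\bf 326} (1998), 1195--1199;
arXiv:math/9805063.

\item\label{Voiculescu90}
D.~Voiculescu.
On the existence of quasicentral approximate units relative to normed ideals.
Part I.
{\em J. Funct. Anal.} {\bf 91} (1990), 1--36.
\end{enumerate}
\end{document}
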